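# Freezing of soft-core bosons in any dimension: rigorous bounds and the nucleation barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Gross-Pitaevskii theory, a compressed superfluid of soft-core bosons turns into a cluster solid. Existing estimates of the transition point compare a few lattices in two or three dimensions, and they always place freezing at or near the roton instability. We treat every dimension $d$ and allow all wave functions. For penetrable spheres and large $d$, we prove that the freezing coupling lies between $0.07\,d^2$ and $(1+o(1))\,d^3/(16\ln d)$, whereas the roton softens only at $(e/2)^{d/2+o(d)}$. On every sufficiently dilated lattice the transition is then first-order, with an exponentially large density contrast. We find the sharp asymptotics of the threshold for forming a single cluster and of the exponent of the nucleation barrier. Raising the order $d^2$ of the lower bound would settle the exponential rate of the sphere-packing problem. Finally, in every dimension, penetrable spheres freeze first among all monotone repulsions of equal strength and range.

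## I. Introduction

A Bose condensate can lower its energy by developing a periodic density, as Gross pointed out long ago [1]. The simplest setting is a bounded repulsion whose Fourier transform takes negative values [2], such as the interaction between Rydberg-dressed atoms [3]. For the penetrable-sphere model (PSM), numerical solutions of the Gross-Pitaevskii (GP) equation show a first-order transition to a triangular crystal in two dimensions [4] and to an fcc crystal in three [5].

Prestipino, Sergi, and Bruno [6] surveyed many lattices by writing the wave function as a sum of Gaussians. They found that open lattices freeze continuously at the roton instability, while compact lattices freeze discontinuously somewhat earlier. For the PSM, the ratio of the freezing coupling to the roton coupling is about $0.83$ in two dimensions and $0.66$ in three. They also observed, in a few examples, that a smoother potential delays freezing, and they described nucleation by a Landau functional with undetermined coefficients. A variational calculation, however, bounds the freezing point only from above.

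Rigorous results are fewer. Aftalion, Blanc, and Jerrard [7] connected the strong-coupling limit of the PSM with sphere packing. Lewin and Nam [8] proved that a transition exists, and they placed it between an explicit positive lower bound and the roton instability. To our knowledge, it has not been known whether the roton instability even sets the right scale for freezing in general. For classical hard spheres, the analogous Kirkwood instability occurs at an exponentially large reduced density [9], and approximate theories indicate that freezing precedes it [10].

Here we bound the GP freezing point from both sides, with no restriction on the lattice or on the wave function. It grows only polynomially with $d$, so its ratio to the roton coupling is exponentially small. We also derive the nucleation barrier from the microscopic potential, and we prove a general form of the trend with potential shape seen in Ref. [6].

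Section II defines the model. Section III contains the results on the freezing point, and Sec. IV those on nucleation. Section V gives our conclusions. Two technical derivations are left to the Appendices.

## II. Model and theory

We consider bosons interacting through a radial, integrable potential $u\ge0$ in $d\ge2$ dimensions, and we set $\hbar=m=1$. Except in Sec. III E, $u$ is the PSM step, with diameter $\sigma=1$. A fluid of density $\rho$ has chemical potential $g=\rho\widetilde u(0)$, which is the coupling used in Ref. [6].

At this chemical potential, write the condensate wave function as $\sqrt\rho\,\psi$ and put $\phi=\psi^2-1$. We may take $\psi\ge0$, since passing to the modulus does not raise the energy. Let $W$ denote convolution with $u/\widetilde u(0)$. For the PSM, $Wf(\mathbf x)$ is the average of $f$ over the unit ball centered at $\mathbf x$.

For a periodic state, the grand potential per unit volume, measured from that of the fluid and divided by $\rho$, is

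$$
\Omega_g[\psi]=K+\frac g2\langle\phi\,W\phi\rangle,\qquad K=\frac12\langle|\nabla\psi|^2\rangle .\tag{2.1}
$$

Brackets denote cell averages, and the normalization of $\psi$ is free. For a Bravais lattice $L$, define

$$
g_c(L)=\inf\{g:\ \Omega_g[\psi]<0\text{ for some $L$-periodic }\psi\},\qquad g_c=\inf_L g_c(L).\tag{2.2}
$$

Once negative, $\Omega_g[\psi]$ stays negative as $g$ increases. Cells of any size are allowed, so lattices with a basis and disordered states in a large periodic box are included. Thus $g_c$ is the chemical potential at freezing, and the freezing pressure is $g_c^2/(2\widetilde u(0))$.

We also need *localized states*, for which $\psi-1\in H^1(\mathbb R^d)$ has compact support. Let $\omega_d$ be the volume of the unit ball, and put $d\nu=d^dx/\omega_d$ and $(f_1,f_2)=\int f_1f_2\,d\nu$. The excess grand potential of a localized state is $\rho\omega_dF_g$, where

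$$
F_g[\psi]=K[\psi]+\frac g2(\phi,W\phi),\qquad K[\psi]=\frac12\int|\nabla\psi|^2d\nu .\tag{2.3}
$$

The factor $\rho\omega_d$ is the number of fluid particles within range of a given point.

Let $\Lambda_\alpha(k)=\Gamma(\alpha+1)(2/k)^\alpha J_\alpha(k)$, and let $j$ be the first positive zero of $J_{d/2-1}$. The Fourier multiplier of $W$ is $\Lambda_{d/2}(k)$. The Bogoliubov spectrum therefore becomes unstable at

$$
g_R=\min_{k:\ \Lambda_{d/2}(k)<0}\ \frac{k^2}{4|\Lambda_{d/2}(k)|}.\tag{2.4}
$$

This equals $46.29\ldots$ for $d=2$ and $90.95\ldots$ for $d=3$ [6].

By definition, $\Lambda_{d/2}(k)\ge-k^2/(4g_R)$ for all $k$. For $M\ge1$, the truncated density $f=\min(\psi^2,M)-1$ obeys $|\nabla f|^2\le4M|\nabla\psi|^2$. Parseval's identity then gives

$$
\frac g2(f,Wf)\ge-\frac{gM}{g_R}K,\tag{2.5}
$$

and the same holds for cell averages. In particular,

$$
\Omega_g[\psi]<0\quad\Longrightarrow\quad\sup\psi^2>g_R/g .\tag{2.6}
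$$

## III. Results

Our main result is the following.

**Theorem 1.** *Consider PSM bosons, and define*

$$
A_d(k)=d\int_0^{\min(1,\,j/k)}\Lambda_{d/2-1}(kr)^2\,r^{d-1}dr .\tag{3.1}
$$

*(a) In every dimension, $g\le g_RA_d(\sqrt{2g})$ implies $g\le g_c$.*

*(b) As $d\to\infty$,*

$$
(c_0-o(1))\,d^2\le g_c\le(1+o(1))\frac{d^3}{16\ln d},\qquad\text{while}\qquad g_R=(e/2)^{d/2}e^{O(d^{1/3})}.\tag{3.2}
$$

*Here $c_0=(1-t_0^2)/8=0.0704\ldots$, and $t_0>0$ solves $t-\ln(1+t)=(1-\ln2)/2$.*

*(c) The bounds on $g_c$ in (3.2) also hold for $g_c(L)$, uniformly over all lattices with nearest-neighbor distance at least $4$. For large $d$, the transition on each such lattice is first-order. At $g=g_c(L)$ the fluid coexists with an $L$-periodic state of strictly larger mean density, whose peak density is at least $(e/2)^{d/2-o(d)}$ times that of the fluid.*

For comparison, a second-moment estimate in the spirit of Ref. [8] follows from $\phi(\mathbf x)\phi(\mathbf y)\ge-(\psi(\mathbf x)-\psi(\mathbf y))^2$. It gives only $g_c\ge d+2$.

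### A. Lower bound

Fix $L$ and $g$. Cutting the cell into pieces of diameter less than $1$ shows that $\langle\psi^2W\psi^2\rangle\ge c_L\langle\psi^2\rangle^2$ with $c_L>0$. Hence $\Omega_g$ is coercive in $H^1$. Its interaction term is continuous in $L^2$, so a minimizer $\psi\ge0$ exists. This minimizer is not zero, because $\Omega_g[0]=g/2>\Omega_g[1]$. It solves

$$
-\nabla^2\psi=2g\,(1-W\psi^2)\,\psi .\tag{3.3}
$$

Since $W\psi^2$ is bounded, elliptic regularity gives $\psi\in C^2$.

Place the origin at a maximum of $\psi$, and put $M=\psi(0)^2$ and $k=\sqrt{2g}$. Equation (3.3) implies

$$
W\psi^2(0)\le1,\qquad\nabla^2\psi+k^2\psi\ge0 .\tag{3.4}
$$

Let $\bar\psi(r)$ be the spherical mean of $\psi$ about the origin. The function $y(r)=\Lambda_{d/2-1}(kr)$ solves the radial Helmholtz equation with $y(0)=1$, and it is positive for $r<j/k$. In that range,

$$
\big[r^{d-1}(\bar\psi'y-\bar\psi y')\big]'=r^{d-1}y\,(\nabla^2\bar\psi+k^2\bar\psi)\ge0 .
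$$

Thus $\bar\psi/y$ is nondecreasing, and $\bar\psi\ge\sqrt M\,y$. The spherical mean of $\psi^2$ is at least $\bar\psi^2$, so the first inequality in (3.4) yields

$$
M\le1/A_d(k).\tag{3.5}
$$

If $g\le g_RA_d(k)$, then $M\le g_R/g$, and (2.6) shows that the minimum of $\Omega_g$ is zero. Since $L$ was arbitrary, part (a) follows. Appendix A extracts the lower bound in (3.2) and the asymptotics of $g_R$.

For $k\ge j$ one has $A_2=j^2J_1(j)^2/k^2$ and $A_3=3\pi/(2k^3)$. These give $g_c\ge6.0$ for $d=2$ and $g_c\ge7.4$ for $d=3$. Both are well below the numerical values $38.4$ and $59.9$ [6], so the bound is mainly useful at large $d$.

### B. Upper bound: a cluster inside a bubble

We empty a ball of radius slightly larger than $1$ and put a narrow cluster at its center. The state resembles the bubble formed by a repulsive impurity in a condensate [11], but here the impurity consists of the bosons themselves. In high dimension the bubble is cheap, because two of its points are almost never within range of each other.

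Define

$$
b=\frac{d^3}{16g},\tag{3.6}
$$

and let $d\to\infty$ with $b\to\infty$ and $\limsup b/\ln d<1$. Fix $\eta>0$ so small that $(1+\eta)^2\limsup b/\ln d<1$, and set

$$
r_1^2=2(1+\eta)\frac bd,\qquad R^2=1+(1+\eta)r_1^2,\qquad R'=R+\frac1d .
$$

Then $r_1\to0$ and $R'\to1$.

Let $\zeta$ equal $1$ for $|\mathbf x|\le R$ and $0$ for $|\mathbf x|\ge R'$, and be linear in $|\mathbf x|$ in between. Let $\chi\ge0$ be the lowest Dirichlet mode of the ball of radius $r_1$, with $(\chi,\chi)=1$. Our trial state is

$$
\psi=1-\zeta+\sqrt n\,\chi,\qquad\text{so that}\qquad\phi=n\chi^2-h,\quad h=1-(1-\zeta)^2 .\tag{3.7}
$$

The gradients of $\zeta$ and $\chi$ have disjoint supports. Also $(\chi^2,W\chi^2)=1$, since $2r_1<1$. Therefore

$$
F_g=F_0-gan+\frac g2n^2,\qquad F_0=K[\zeta]+\frac g2(h,Wh),\qquad a=(\chi^2,Wh)-\frac{K[\chi]}g .\tag{3.8}
$$

We first bound the cost $F_0$ of the empty bubble. Since $R'^d\le eR^d\le e\cdot e^{(1+\eta)^2b}$, we have $K[\zeta]\le(e/2)\,d^2e^{(1+\eta)^2b}$. Two balls of radius $R'$ whose centers differ by $\boldsymbol\xi$ intersect inside a ball of radius $(R'^2-\xi^2/4)^{1/2}$. Splitting the integral at $\xi=1/2$ gives

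$$
(h,Wh)\le\int_{\xi<1}(R'^2-\xi^2/4)^{d/2}d\nu(\boldsymbol\xi)\le(R'/2)^d+(R'^2-1/16)^{d/2}.
$$

This is exponentially small, while $g\le d^3$. For large $d$, it follows that

$$
F_0\le2d^2e^{(1+\eta)^2b}=o(g).\tag{3.9}
$$

The last step uses the choice of $\eta$ and $g\ge d^3/(16\ln d)$.

We next compute $a$. Since $j/d\to1/2$,

$$
K[\chi]=\frac{j^2}{2r_1^2}=(1+o(1))\frac g{1+\eta}.
$$

Let $\mathbf X$ be uniformly distributed in the unit ball, so that each coordinate has variance $1/(d+2)$. If $|\mathbf x|\le r_1$, the event $|\mathbf x+\mathbf X|>R$ requires $2\mathbf x\cdot\mathbf X>\eta r_1^2$. By Chebyshev's inequality, its probability is at most $4/(\eta^2dr_1^2)\le2/(\eta^2b)$. Hence $Wh\to1$ uniformly on the cluster, and $a\to\eta/(1+\eta)$.

Choosing $n=a$, which lies in $(0,1)$ for large $d$, we obtain

$$
F_g=F_0-ga^2/2<0 .\tag{3.10}
$$

Now repeat this state on a lattice with nearest-neighbor distance at least $4$. The supports of the copies of $\phi$ are more than a unit distance apart, so $\Omega_g$ is a positive multiple of $F_g$. Taking $b=(1-\delta)\ln d$, with $\delta>0$ arbitrarily small, proves the upper bounds in (b) and (c).

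### C. Order of the transition

We show that the transition is first-order whenever $g_c(L)<g_R$. The reasoning parallels a known criterion for classical mean-field models [12].

Let $g$ decrease to $g_c(L)$. By (3.3) and (3.5), the minimizers and their Laplacians are uniformly bounded, so a subsequence converges in $C^1$. The limit $\psi$ solves (3.3) at $g=g_c(L)$ and has $\Omega_g=0$. By (2.6), $\max\psi^2\ge g_R/g>1$. The only constant solutions are $0$ and $1$, so $K>0$.

Multiplying (3.3) by $\psi$ and averaging gives $K+g\langle\phi W\phi\rangle+g\langle\phi\rangle=0$. Combined with $\Omega_g=0$, this yields the relative density jump

$$
\langle\psi^2\rangle-1=K/g>0 .\tag{3.11}
$$

The bound on the peak density follows from $\max\psi^2\ge g_R/g$ and (3.2). This completes the proof of Theorem 1. ∎

### D. Relation with sphere packing

The two bounds in (3.2) differ by a factor of order $d/\ln d$. This gap is tied to the largest packing fraction $\Delta_d$ of equal balls in $\mathbb R^d$.

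**Theorem 2.** *In every dimension,*

$$
\Delta_d\le4\cdot2^{-d}\exp\big(2dj/\sqrt{g_c}\big).\tag{3.12}
$$

*Proof.* Periodic packings come arbitrarily close to $\Delta_d$ [13]. Take one with packing fraction $2^{-d}Z$. We may assume $Z>4$, since otherwise it already obeys the bound. Scale it so that the balls have diameter $D=(Z/4)^{1/d}$. There are then $4$ centers per volume $\omega_d$.

On each center place $\chi/\sqrt2$, where $\chi$ is the normalized Dirichlet mode of radius $r=(D-1)/2\ge\ln(Z/4)/(2d)$. Set $\psi=0$ elsewhere. Different clusters do not interact, and $(\chi^2,W\chi^2)\le1$. Hence

$$
\Omega_g\le4\Big(\frac{j^2}{4r^2}+\frac g8-\frac g2\Big)+\frac g2=\frac{j^2}{r^2}-g .
$$

Thus $g_c\le4d^2j^2/\ln^2(Z/4)$, which is (3.12). ∎

Suppose that $g_c/d^2\to\infty$. Then (3.12) would show that Minkowski's bound $\Delta_d\ge2^{-d}$ has the correct exponential rate. This is an open problem: the recent lower bound $c\,d^2\ln\ln d\;2^{-d}$ [14] is still exponentially far from the known upper bounds [15]. If instead exponentially denser packings exist, as proposed in Ref. [16], then $g_c$ is exactly of order $d^2$.

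### E. Dependence on the potential

We call $u$ a *scale mixture* of $w$ if $u(\mathbf x)=\int w(\mathbf x/s)\,d\pi(s)$ for a positive measure $\pi$ on $s>0$. Let $\ell^2[u]=\int x^2u\big/\int u$ be the mean-square range, assumed finite. The product $g_c\ell^2$ does not change when the amplitude or the range of the potential is rescaled.

**Theorem 3.** *Let $u$ be a scale mixture of $w\ge0$. Then, in every dimension,*

$$
g_c[u]\,\ell^2[u]\ge g_c[w]\,\ell^2[w].\tag{3.13}
$$

*If the two potentials have the same integral and the same $\ell$, then $\inf\Omega^u_g\ge\inf\Omega^w_g$ for every $g$, the infima being over all periodic states.*

*Proof.* Rescale $w$ so that its integral and its $\ell$ agree with those of $u$. Then $\int s^dd\pi=\int s^{d+2}d\pi=1$. Put $\psi_s(\mathbf x)=\psi(s\mathbf x)$. Its kinetic energy is $s^2K$. Its interaction term for $w$ is $s^{-d}$ times that of $\psi$ for $w(\cdot/s)$, at the same $\rho$. Therefore

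$$
\Omega^u_g[\psi]=\int\Omega^w_g[\psi_s]\,s^d\,d\pi(s).\tag{3.14}
$$

Since $s^dd\pi$ is a probability measure, both claims follow. ∎

Every nonincreasing repulsion is a scale mixture of steps. The PSM therefore minimizes $g_c\ell^2$ in this class. Since $\ell^2=d/(d+2)$ for the PSM, all such potentials obey $g_c\ell^2\ge(c_0-o(1))d^2$.

For the generalized exponential model GEM-$n$, $e^{-r^n}$ is a scale mixture of $e^{-r^{n'}}$ whenever $n<n'$. This follows from Bernstein's theorem, since $\exp(-t^{n/n'})$ is completely monotone. Hence $g_c\ell^2$ is nonincreasing in $n$. Likewise, $1/(1+r^6)=\int_0^\infty e^{-t}e^{-tr^6}dt$ is a scale mixture of GEM-6.

Equation (3.14) uses only dilations, so the same ordering holds within the Gaussian theory of Ref. [6]. The two-dimensional thresholds reported there obey it:

| potential | $g_c$ from Ref. [6] | $\ell^2$ | $g_c\ell^2$ |
|---|---|---|---|
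| PSM | 38.690 | $1/2$ | 19.3 |
| GEM-10 | 47.987 | $\Gamma(2/5)/\Gamma(1/5)$ | 23.2 |
| GEM-4 | 66.516 | $1/\sqrt\pi$ | 37.5 |
| $1/(1+r^6)$ | 53.306 | $1$ | 53.3 |

## IV. Nucleation of the solid

We return to the PSM. The nucleation barrier, in the units of (2.3), is

$$
\mathcal B(g)=\inf_{\text{paths}}\ \max_{0\le s\le1}F_g[\psi^{(s)}].\tag{4.1}
$$

The paths consist of localized states and are continuous in $H^1$. They start at the fluid and end at a state with $F_g<0$. If there is no such path, we set $\mathcal B=\infty$. No shape or order parameter is assumed for the nucleus.

We also define the *single-cluster threshold* $g_1$. It is the infimum of the couplings at which some localized state has $F_g<0$ and $\int\phi_+d\nu\le1$. The latter condition says that the overdense regions hold at most $\rho\omega_d$ excess particles.

**Theorem 4.** *Let $d\to\infty$, and let $g$ depend on $d$ so that $b=d^3/(16g)\to\infty$.*

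*(a) If $b/d\to0$, then $\mathcal B\ge d^2e^{(1-o(1))b}$.*

*(b) If $\limsup b/\ln d<1$, then*

$$
\mathcal B=d^2\exp\Big[(1+o(1))\frac{d^3}{16g}\Big].\tag{4.2}
$$

*(c) The single-cluster threshold is $g_1=(1+o(1))\,d^3/(16\ln d)$.*

For example, at $g=x\,d^3/\ln d$ with fixed $x>1/16$, the barrier is $d^{\,2+1/(16x)+o(1)}$. The lower bounds rest on the following estimate, proved in Appendix B.

**Lemma.** *Fix $0<\eta<1$, and suppose that $b\to\infty$ and $b/d\to0$. For large $d$, every localized state satisfies*

$$
K[\psi]\le K_0\equiv\tfrac18d(d-2)e^{(1-\eta)b}\quad\Longrightarrow\quad F_g[\psi]\ge\tfrac\eta4K[\psi].\tag{4.3}
$$

*Proof of Theorem 4.* (a) By the Lemma, any state with $F_g<0$ has $K>K_0$. Every admissible path therefore crosses $K=K_0$, where $F_g\ge\eta K_0/4$. Since $\eta$ is arbitrary, the claim follows.

(b) We use the state of Sec. III B. First open the bubble along $\psi=1-s\zeta$, with $0\le s\le1$. Here $0\le-\phi\le h$, so $F_g\le F_0$. Then fill the cluster by increasing $n$ from $0$ to $a$. By (3.8) and (3.10), $F_g$ decreases to a negative value. Thus $\mathcal B\le F_0$, and (3.9) matches (a) as $\eta\to0$.

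(c) The state (3.7) with $n=a$ has $\int\phi_+d\nu\le1$, which gives the upper bound. For the lower bound, take $b=(1+\delta)\ln d$ and choose $\eta$ with $(1-\eta)(1+\delta)>1$. Suppose that $F_g<0$ and $\int\phi_+d\nu\le1$. In Eq. (B.1) below we then have $(p,Wh)\le1$, so $K\le2g$ for large $d$. But $2g<d^3<K_0$, which contradicts the Lemma. Smaller couplings are excluded as well, since negativity of $F_g$ persists as $g$ increases. ∎

## V. Conclusions

The closeness of freezing to the roton instability is a low-dimensional feature of GP theory. In high dimension the PSM fluid stops being the ground state at a polynomial coupling, yet it stays linearly stable up to an exponential one. A cluster inside a bubble is enough to bring this about. That simple state also gives the exact leading behavior of the single-cluster threshold and of the barrier exponent. The ordering of potentials in Theorem 3 is exact in all dimensions, including two and three.

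All of our results concern the mean-field functional, and they leave three questions open. We have not identified the stable crystal. We have proved the density jump for each fixed lattice, but not in the limit of an infinitely large cell. Finally, the exact order of $g_c$ between $d^2$ and $d^3/\ln d$ remains undetermined.

## Appendix A: Large-$d$ asymptotics

We use the following properties of Bessel functions of order $\alpha\ge0$ [17].

- For real $k$, $|J_\alpha(k)|\le1$.
- The first zero $j_{\alpha,1}$ exceeds $\alpha$, increases with $\alpha$, and equals $\alpha+O(\alpha^{1/3})$ for large $\alpha$.
- The derivative $J_\alpha'(j_{\alpha,1})$ is negative and of order $\alpha^{-2/3}$.
- For fixed $0<t<1$, Debye's formula gives $J_\alpha(\alpha\sqrt{1-t^2})\sim e^{\alpha(t-\operatorname{artanh}t)}/\sqrt{2\pi\alpha t}$.

Only wave numbers $k>d/2$ enter (2.4). Hence, by Stirling's formula,

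$$
g_R\ge\frac{d^2}{16}\,\frac{(d/4)^{d/2}}{\Gamma(d/2+1)}=(e/2)^{d/2}e^{O(\ln d)}.\tag{A.1}
$$

For an upper bound, take $k=j_{d/2+1,1}$, where $J_{d/2}(k)=J'_{d/2+1}(k)<0$. Since $k^{d/2}=(d/2)^{d/2}e^{O(d^{1/3})}$, we obtain the expression for $g_R$ in (3.2).

Now put $\alpha=d/2-1$, $k=\alpha\sqrt{1-t^2}$, and $g=k^2/2$. Then $k<j$. The function $\Lambda_\alpha$ decreases on $[0,j]$, because $\Lambda_\alpha'(k)=-k\Lambda_{\alpha+1}(k)/(2\alpha+2)$. Therefore

$$
A_d(k)\ge\Lambda_\alpha(k)^2\sim\frac1t\Big(\frac{2e^{t-1}}{1+t}\Big)^{2\alpha}.
$$

Together with (A.1), this gives

$$
g_RA_d(k)\ge\exp\Big\{d\Big[t-\ln(1+t)-\frac{1-\ln2}2\Big]+o(d)\Big\}.\tag{A.2}
$$

For any fixed $t>t_0=0.6606\ldots$, the right-hand side grows exponentially and eventually exceeds $g$. Theorem 1(a) then yields $g_c\ge(1-t^2)(d-2)^2/8$. Letting $t$ decrease to $t_0$ proves the lower bound in (3.2).

## Appendix B: Proof of the Lemma

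Write $K=K[\psi]$. We first separate the high-density peaks from the rest of the state by setting

$$
p=(\psi^2-d)_+,\qquad f=\min(\psi^2,d)-1,\qquad h=(1-\psi^2)_+ .
$$

Then $\phi=p+f$ and $f\ge-h$. The kernel of $W$ is nonnegative, so $(\phi,W\phi)\ge(f,Wf)-2(p,Wh)$. Applying (2.5) with $M=d$ gives, for every localized state,

$$
F_g\ge\Big(1-\frac{gd}{g_R}\Big)K-g\,(p,Wh).\tag{B.1}
$$

Here $gd/g_R\to0$, by (A.1) and $g\le d^3$.

Next we symmetrize. Let $v=(\psi-1)_+$ and $z=(1-\psi)_+$. Then $h\le\min(1,2z)$. Also $p\le\frac d{d-1}v^2$, because

$$
d(\psi-1)^2-(d-1)(\psi^2-d)=(\psi-d)^2 .
$$

A star will denote the symmetric decreasing rearrangement. The Riesz and Pólya-Szegő inequalities [18] give

$$
(p,Wh)\le\frac d{d-1}(v^{*2},Wh^*),\qquad K[v^*]\le K,\qquad K[z^*]\le K .\tag{B.2}
$$

The function $z^*$ is radial with compact support, and $K[z^*]=\frac d2\int_0^\infty(z^{*\prime})^2r^{d-1}dr$. Integrating $z^{*\prime}$ from $r$ to infinity and using the Cauchy-Schwarz inequality gives

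$$
z^*(r)^2\le\frac{2K\,r^{2-d}}{d(d-2)} .
$$

For $K\le K_0$ it follows that

$$
h^*(r)\le\min\big\{1,\ e^{(1-\eta)b/2}\,r^{1-d/2}\big\}.\tag{B.3}
$$

We claim that, for large $d$ and all $r>0$,

$$
Wh^*(r)\le\frac{r_0^2}{r^2},\qquad r_0^2=(2-\eta)\frac bd .\tag{B.4}
$$

For $r\le r_0$ this follows from $h^*\le1$. Now let $r=|\mathbf x|\ge r_0$, so that $dr^2\ge2$ for large $d$. With $\mathbf X$ uniform in the unit ball, put $Y=|\mathbf x+\mathbf X|^2-1-r^2$. Then

$$
\mathbb EY^2=\frac8{(d+2)(d+4)}+\frac{4r^2}{d+2}\le\frac{8r^2}d .
$$

The event $Y\le-\eta r^2/4$ therefore has probability at most $128/(\eta^2dr^2)$. We use the first bound of (B.3) on this event and the second on its complement. This gives

$$
r^2Wh^*(r)\le\frac{128}{\eta^2d}+r^2e^{(1-\eta)b/2}\big[1+(1-\eta/4)r^2\big]^{-(d-2)/4}.\tag{B.5}
$$

The first term is $o(r_0^2)$, since $b\to\infty$. The second term decreases on $r\ge r_0$, since $dr_0^2\to\infty$. As $r_0\to0$, its value at $r_0$ is

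$$
r_0^2\exp\Big\{\frac b2\big[1-\eta-(1-\eta/4)(1-\eta/2)+o(1)\big]\Big\}.
$$

The square bracket is at most $-\eta/4+o(1)$, so this term is also $o(r_0^2)$. This proves (B.4).

Finally, Hardy's inequality states that $\int v^{*2}r^{-2}d\nu\le8K[v^*]/(d-2)^2$. Since $8gr_0^2=(1-\eta/2)d^2$, Eqs. (B.2) and (B.4) give

$$
g\,(p,Wh)\le\Big(1-\frac\eta2\Big)\frac{d^3}{(d-1)(d-2)^2}\,K .
$$

Substituting into (B.1) yields $F_g\ge(\eta/2-o(1))K$, uniformly over states with $K\le K_0$. This proves (4.3). ∎
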